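\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\X}{\mathbb X}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cY}{\mathcal Y}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\half}{\tfrac12}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Localised Moments of Quadratic Twists in Every Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

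\begin{document}
\maketitle

\begin{abstract}
In this article, we prove unconditional lower bounds of the conjectured order for the localised $2k$-th moments of the quadratic twists of any unitary cuspidal automorphic representation of $\GL_D(\mathbb A_\Q)$. They hold for all $D\ge1$, all real $k>0$, and every localising weight with a convergent logarithmic integral. Such bounds were known for self-dual representations with $D\in\{2,3,4\}$ and a specially chosen weight. For $D=2$ we also remove the condition on the weight: the average may be confined to an interval of length $c/\log X$ for any fixed $c>0$, or even to a bounded number of points.
\end{abstract}

\section{INTRODUCTION}

The order of magnitude of the moments of $L$-functions in a family is predicted by the conjectures of Keating--Snaith \cite{KS} and Conrey--Farmer--Keating--Rubinstein--Snaith \cite{CFKRS}. Lower bounds of this order are usually deduced from a mean value that can be computed with a short twist. The method of Rudnick--Soundararajan \cite{RuS}, as refined by Radziwi\l\l--Soundararajan \cite{RaS1}, starts from a twisted first moment and bounds all larger moments. That of Heap--Soundararajan \cite{HS} also reaches the small moments, provided a twisted second moment is available. Neither input is known in large degree. On the critical line, Gun--Kumar--Thakur \cite{GKT} avoided them by means of a convexity argument of Heath-Brown \cite{HB}.

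Let $\pi$ be a unitary cuspidal automorphic representation of $\GL_D(\mathbb A_\Q)$, where $D\ge1$. For $k>0$ and $u\in\R$ put
$$
\cM_k(\pi,X,u)=\sum_{\substack{1\le d\le X\\ \mu^2(2d)=1}}\Big|L\Big(\frac12+\frac{iu}{\log X},\pi\otimes\chi_{8d}\Big)\Big|^{2k}.
$$
If $\pi$ is self-dual, let $\epsilon=-1$ when $L(s,\wedge^2\pi)$ has a pole at $s=1$, and $\epsilon=1$ when it does not. If $\pi$ is not self-dual, let $\epsilon=0$. Set
$$
\beta=(1+\epsilon^2)k^2+\epsilon k,
$$
so that $\beta=k(2k+\epsilon)$ in the self-dual case. For fixed $u$ one expects $\cM_k(\pi,X,u)\asymp X(\log X)^\beta$, unless $u=0$ and the root numbers force the central values to vanish. At $u=0$ the lower bound was proved for $k\ge\half$ by Gao--Zhao \cite{GZ} for holomorphic forms on $\operatorname{SL}_2(\Z)$, and by Hua--Huang \cite{HH} for self-dual forms on $\operatorname{SL}_3(\Z)$.

To go beyond these cases, Thakur \cite{Thakur} introduced the localised moments
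$$
\mathcal I_k(\pi,X,\phi)=\int_{\R}\cM_k(\pi,X,u)\,|\widehat\phi(u)|^2\,du,\qquad \phi\in C_c^\infty(\R).
$$
The main theorem of \cite{Thakur} gives $\mathcal I_k(\pi,X,\phi_\delta)\gg X(\log X)^\beta$ for all $k>0$, when $\pi$ is self-dual and $D\in\{2,3,4\}$. Here $\phi_\delta$ is a particular bump function on $[-\delta,\delta]$ and $\delta$ is small in terms of $\pi$ and $k$, so the weight is spread over a long range of $u$. Our first theorem removes the restrictions on the degree, on self-duality and on $\phi$. Write $\log^-x=\max(0,-\log x)$.

\begin{thm}\label{thm:main}
Let $D\ge1$, let $\pi$ be a unitary cuspidal automorphic representation of $\GL_D(\mathbb A_\Q)$, and let $k>0$. There is $t_0=t_0(\pi,k)$ with the following property. If $w:\R\to[0,\infty)$ is measurable and
\begin{equation}\label{eq:krein}
\int_\R\frac{\log^-w(u)}{1+u^2}\,du<\infty,
\end{equation}
then for all sufficiently large $X$,
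$$
\int_{|u|\le t_0\log X}\cM_k(\pi,X,u)\,w(u)\,du\gg_{\pi,k,w}X(\log X)^\beta .
$$
In particular, $\mathcal I_k(\pi,X,\phi)\gg_{\pi,k,\phi}X(\log X)^\beta$ for every nonzero $\phi\in C_c^\infty(\R)$.
\end{thm}

Condition \eqref{eq:krein} allows weights as small as $\exp(-|u|/\log^2(2+|u|))$, but not weights of compact support. In degree two we can dispense with it.

\begin{thm}\label{thm:two}
Let $\pi$ be a unitary cuspidal automorphic representation of $\GL_2(\mathbb A_\Q)$, and let $k,U>0$. There is $J=J(\pi,k,U)$ such that, for every finite positive Borel measure $\mathfrak m$ on $[-U,U]$ whose support has at least $J$ points and all sufficiently large $X$,
$$
\int\cM_k(\pi,X,u)\,d\mathfrak m(u)\gg_{\pi,k,U,\mathfrak m}X(\log X)^\beta .
$$
In particular, for $D=2$ Theorem \ref{thm:main} holds for every measurable $w\ge0$ which is not zero almost everywhere, and for each fixed $c>0$,
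$$
\log X\sum_{\substack{1\le d\le X\\ \mu^2(2d)=1}}\int_0^{c/\log X}|L(\half+it,\pi\otimes\chi_{8d})|^{2k}\,dt\gg_{\pi,k,c}X(\log X)^\beta .
$$
\end{thm}

\begin{rem}
We use Hypothesis H of Rudnick--Sarnak, which Jiang \cite{Jiang} has proved in every degree. It does not by itself control the even powers of primes, which do not oscillate in a quadratic family. In \cite{Thakur} these are handled by results of Brumley and Kim which are limited to $D\le4$. We cancel them instead against the analytic continuation of $L(2s,\wedge^2\pi)$.
\end{rem}

\begin{rem}
We do not prove the lower bound at the single point $u=0$, nor for compactly supported weights when $D\ge3$. Condition \eqref{eq:krein} is the natural limit of the proof of Theorem \ref{thm:main}, which rests on a gap after the first term of a Dirichlet series. Indeed, if $w$ is integrable and \eqref{eq:krein} fails, then by Krein's theorem \cite[Chapter 4]{DM} the constant $1$ lies in the closed span of $\{e^{-i\xi u}:\xi\ge1\}$ in $L^2(w\,du)$.
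\end{rem}

Implied constants are allowed to depend on $\pi$ and $k$, and $X$ is always taken sufficiently large.

\section{SETUP AND PLAN OF PROOF}\label{sec:setup}

Let $q$ be the conductor of $\pi$. Unless we say otherwise, $p$ denotes a prime not dividing $2q$, Dirichlet series run over the integers coprime to $2q$, and $L^*$ denotes an $L$-function without its factors at the primes dividing $2q$. Let $\lambda(n)$ be the coefficients of $L(s,\pi)$ and $\alpha_j(p)$ its local parameters. The letter $\chi$ denotes any completely multiplicative function with values in $\{0,\pm1\}$, and $\chi_m(n)=\left(\frac mn\right)$. Put
$$
L_p(s,\chi)=\prod_{j=1}^D\Big(1-\frac{\alpha_j(p)\chi(p)}{p^s}\Big)^{-1},\qquad \cL(s,\chi)=\prod_pL_p(s,\chi)=\sum_n\frac{\lambda(n)\chi(n)}{n^s}.
$$
If the odd part of $m\neq0$ is squarefree, then $\cL(s,\chi_m)=L^*(s,\pi\otimes\chi_m)$. The local parameters of a twist at a prime $p\mid 2q$ have modulus less than $p^{1/2}$ \cite{MuS}, so
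\begin{equation}\label{eq:star}
|L(\half+it,\pi\otimes\chi_{8d})|\gg|\cL(\half+it,\chi_{8d})|.
\end{equation}

Let $B=B(\pi,k)$ be a large constant, to be fixed in Section \ref{sec:mass}. Set
$$
K=\lceil16(k+1)B\rceil,\quad \theta=\frac1{1000K},\quad t_0=\frac{4(D+1)}\theta,\quad y=X^\theta,\quad T=\log y,\quad y_j=y^{4^{1-j}}.
$$
With $c_p=\Re\lambda(p)/\sqrt p$, define for $j\ge1$, $i\ge0$ and $\alpha\in\R$
$$
\cP_j(\chi)=\sum_{y_{j+1}<p\le y_j}c_p\chi(p),\qquad \cP=\sum_{j\ge1}\cP_j,\qquad
\cN_i(\chi,\alpha)=\prod_{j>i}\ \sum_{0\le m\le Kj}\frac{(\alpha\cP_j(\chi))^m}{m!}.
$$
Note that $\cP_j=0$ for $j>1+\log T$. Further, let $\nu=\epsilon^2$ and
$$
E(s,\chi)=\prod_{p\le y}L_p(s,\chi)L_p(2s,\wedge^2\pi),\qquad
\cY(u,\chi)=\log\big|E(\half+\tfrac{iu}T,\chi)\big|-\cP(\chi)-\frac\nu2\log T .
$$
Let $\cD$ be the set of squarefree $d\equiv1\pmod{8q}$ in $(X/2,X]$. Let $\cG$ consist of those $d\in\cD$ for which
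\begin{equation}\label{eq:good}
\Big|\sum_{j\le i}\cP_j(\chi_{8d})\Big|\le Bi\quad\text{for all } i\ge1,\qquad\text{and}\qquad \int_\R\frac{\cY(u,\chi_{8d})^2}{1+u^2}\,du\le B.
\end{equation}
Our proxy for the size of the $d$-th twist near the central point is
$$
\cE_d=T^{\epsilon/2}\exp\cP(\chi_{8d}).
$$
For $d\in\cG$ we have $\log\cE_d=O(\log T)$. The theorems rest on three lemmas.

\begin{lem}\label{lem:mass}
If $B$ is large enough, then $\sum_{d\in\cG}\cE_d^{2k}\gg XT^\beta$.
\end{lem}

\begin{lem}\label{lem:each}
Let $r>0$ and let $w$ satisfy \eqref{eq:krein}. Uniformly for $d\in\cG$,
$$
\int_{|u|\le t_0T}\big|\cL(\half+\tfrac{iu}T,\chi_{8d})\big|^rw(u)\,du\gg_{r,w}\cE_d^{\,r}.
$$
\end{lem}

\begin{lem}\label{lem:deriv}
Let $D=2$. There are an integer $n=n(\pi,k)\ge1$ and a set $\cG'\subset\cG$, with $\sum_{d\in\cG'}\cE_d^{2k}\gg XT^\beta$, such that for each $d\in\cG'$ there is an entire function $f_d$ satisfying
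$$
\cE_d|f_d(u)|\asymp\big|\cL(\half+\tfrac{iu}T,\chi_{8d})\big|\quad(-t_0T\le u\le t_0T),\qquad
f_d^{(n)}(z)\ll(1+|z|)^n\quad(|\Im z|\le1).
$$
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Lemma \ref{lem:each} with $r=2k$ and the weight $w(u/\theta)$, which also satisfies \eqref{eq:krein}. Since $T=\theta\log X$, the first assertion follows on summing over $\cG$ and using \eqref{eq:star} and Lemma \ref{lem:mass}. If $\phi\ne0$, then $\widehat\phi$ is a nonzero entire function of exponential type, bounded on $\R$. Hence $|\widehat\phi|^2$ satisfies \eqref{eq:krein} \cite[III.G]{Koosis}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
Let $d\in\cG'$. Lemma \ref{lem:each} gives $\int_\R|f_d(u)|^2e^{-\sqrt{|u|}}\,du\gg1$. Put
$$
g_d=f_d\big/\max\big(1,|f_d(0)|,\dots,|f_d^{(n-1)}(0)|\big).
$$
By this lower bound and Taylor's formula, there are $C,c>0$, independent of $d$ and $X$, such that $g_d$ belongs to the set $\mathcal K$ of holomorphic functions $g$ on $|\Im z|<1$ with
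$$
|g(z)|\le C(1+|z|)^{2n},\qquad \max_{0\le j<n}|g^{(j)}(0)|+\int_\R|g(u)|^2e^{-\sqrt{|u|}}\,du\ge c.
$$
By Montel's theorem and dominated convergence, $\mathcal K$ is compact for locally uniform convergence. It does not contain $0$. Hurwitz's theorem therefore gives $J$ such that every $g\in\mathcal K$ has fewer than $J$ zeros in $[-U,U]$. For $\mathfrak m$ as in the theorem, the continuous function $g\mapsto\int|g(\theta u)|^{2k}d\mathfrak m(u)$ is positive on $\mathcal K$, so it has a positive minimum. By \eqref{eq:star},
$$
\int\big|L(\half+\tfrac{iu}{\log X},\pi\otimes\chi_{8d})\big|^{2k}d\mathfrak m(u)\gg\cE_d^{2k}\int|g_d(\theta u)|^{2k}d\mathfrak m(u)\gg_{\mathfrak m}\cE_d^{2k}.
$$
Now sum over $\cG'$. The last assertions follow by taking $d\mathfrak m=\min(1,w)\,du$ on a suitable bounded interval.
\end{proof}

Lemma \ref{lem:mass} is proved in Section \ref{sec:mass}, by weighting the family with $\cN_0(\chi_{8d},k)^2$. Such products of truncated exponentials come from \cite{RaS2,HS}.

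In Section \ref{sec:each} we prove Lemma \ref{lem:each} for one $d$ at a time. We work with the product $L^*(s,\pi\otimes\chi_{8d})L^*(2s,\wedge^2\pi)$, familiar from Bump--Friedberg \cite{BF}. After division by $E(s,\chi_{8d})$, its Dirichlet series has no terms with $1<n\le y$. As in \cite{HB,Thakur}, we compare the critical line with a point whose distance from it is a large multiple of $1/\log X$, but we do so through the logarithmic integral. For related lower bounds for individual Dirichlet series, see Andersson \cite{And} and Clozel--Sarnak \cite{CS}.

Section \ref{sec:deriv} contains the proof of Lemma \ref{lem:deriv}. A high derivative of the completed $L$-function suppresses the terms near the square root of the conductor, as in \cite{KMV}. The idea of cutting it into pieces, and giving the longer pieces shorter mollifiers, appears in the work \cite{OAI} on analytic ranks of elliptic curves. The mean values are obtained by the method of Li \cite{Li}.

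\section{PRELIMINARIES}\label{sec:prelim}

In this section and the next, implied constants do not depend on $B$. We have $|\alpha_j(p)|\le p^{1/2-1/(D^2+1)}$ by \cite{LRS}. If the odd part of $m$ is squarefree (and $|m|$ is large, when $D=1$), then $\cL(s,\chi_m)$ is entire \cite{GJ}, and the convexity bound gives
\begin{equation}\label{eq:convex}
\cL(s,\chi_m)\ll\big(|m|(1+|s|)\big)^{D/2}\qquad(\Re s\ge\half).
\end{equation}
Put $a(p^m)=\sum_j\alpha_j(p)^m$ and
$$
x_p=\frac{|\lambda(p)|}{\sqrt p},\qquad b_p=\Big(\sum_{m\ge2}\frac{|a(p^m)|^2}{p^m}\Big)^{1/2}.
$$
Let $o_p(s)$ and $e_p(s)$ be the sums of $a(p^m)/(mp^{ms})$ over odd and even $m\ge1$ respectively. For $\Re s\ge\half$, Cauchy--Schwarz gives
\begin{equation}\label{eq:oe}
|o_p(s)-\lambda(p)p^{-s}|\le b_p,\qquad|e_p(s)|\le b_p.
\end{equation}
Since $\sum_{i<j}\alpha_i(p)^m\alpha_j(p)^m=\half(a(p^m)^2-a(p^{2m}))$, we have
\begin{align}
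\log L_p(s,\chi)&=\chi(p)o_p(s)-(1-\chi(p)^2)e_p(s)+e_p(s),\label{eq:logL}\\
\log L_p(2s,\wedge^2\pi)&=\sum_{m\ge1}\frac{a(p^m)^2}{2mp^{2ms}}-e_p(s).\label{eq:logwedge}
\end{align}
The last terms cancel in $\log E(s,\chi)$.

\begin{lem}\label{lem:primes}
\begin{enumerate}
\item[(i)] The series $\sum b_p^2$, $\sum b_px_p$, $\sum b_p/p$, $\sum x_p^4$ and $\sum x_p^2/p$ converge.
\item[(ii)] Uniformly for $j\ge1$ and $\Re z\ge0$, we have $\sum_{y_{j+1}<p\le y_j}x_p^2\ll1$ and
$$
\sum_{p\le y}\Big(x_p^2+\frac1p\Big)|p^{-z/T}-1|\ll\log(2+|z|),\qquad\sum_{p>y}\Big(x_p^2+\frac1p\Big)p^{-1/T}\ll1.
$$
\item[(iii)] We have $\sum_p(x_p^2+1/p)p^{-\eta}\le2\log(1/\eta)+O(1)$ for $0<\eta\le2$, and
$$
\Re\sum_{p\le y}\frac{\lambda(p)^2}p=\nu\log T+O(1),\qquad\sum_{p\le y}c_p^2=\frac{1+\nu}2\log T+O(1).
$$
\end{enumerate}
\end{lem}

\begin{proof}
The series $\log L^*(s,\pi\times\widetilde\pi)=\sum_{p,m}|a(p^m)|^2/(mp^{ms})$ converges for $\Re s>1$, and $L^*(s,\pi\times\widetilde\pi)$ has a simple pole at $s=1$ \cite{JS}. Its logarithmic derivative at $1+1/\log x$ gives $\sum_{p\le x}x_p^2\log p\ll\log x$ for $x\ge2$. Part (ii) follows by partial summation; the sum involving $z$ is split at $\log p=T/(2+|z|)$. It also follows that $\sum x_p^2(\log p)^{-2}<\infty$.

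Hypothesis H, proved in \cite{Jiang}, states that $\sum_p(\log p)^2|a(p^m)|^2p^{-m}<\infty$ for each fixed $m\ge2$. Using the bound for $\alpha_j(p)$ when $m$ is large, we get $\sum b_p^2(\log p)^2<\infty$. Now (i) follows from Cauchy--Schwarz and $x_p\le Dp^{-1/(D^2+1)}$.

By (i) and (ii), the sums $\sum_{p\le y}x_p^2$ and $\Re\sum_{p\le y}\lambda(p)^2/p$ differ by $O(1)$ from $\log L^*(1+1/T,\pi\times\widetilde\pi)$ and $\log|L^*(1+1/T,\pi\times\pi)|$ respectively. The function $(s-1)^\nu L^*(s,\pi\times\pi)$ is holomorphic and nonzero at $s=1$ \cite{JS,Sh81}. As $2c_p^2=x_p^2+\Re\lambda(p)^2/p$, we obtain the two asymptotic formulas in (iii). The first bound in (iii) comes from the simple poles of $L^*(s,\pi\times\widetilde\pi)$ and $\zeta(s)$.
\end{proof}

\begin{lem}\label{lem:wedge}
In the half-plane $\Re s\ge1$, the function $L^*(s,\wedge^2\pi)$ has at most one pole. This pole is simple and lies on $\Re s=1$. Away from it, $L^*(s,\wedge^2\pi)\ll(1+|s|)^{O(1)}$. If $\kappa\in\{0,1\}$ is the order of the pole at $s=1$, then $\epsilon=\nu-2\kappa$.
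\end{lem}

\begin{proof}
For $D=1$ the function is $1$. Let $D\ge2$. Twisting by $|\det|^{i\tau}$ translates $s$ vertically, so for the analytic assertions we may assume that the central character has finite order. Then $s(s-1)L^*(s,\wedge^2\pi)$ is entire by the main theorem of Miller--Schmid \cite{MiS} (due to Kim for odd $D$). It has finite order by Gelbart--Lapid \cite{GL}; see also \cite{GS}. Shahidi's functional equation \cite{Sh90} expresses $L^*(s,\wedge^2\pi)/L^*(1-s,\wedge^2\widetilde\pi)$ as a product of rational functions of $p^{-s}$, for $p\mid2q$, and the archimedean gamma factor. Thus $L^*(s,\wedge^2\pi)$ is polynomially bounded on a vertical line far to the left. It is bounded for $\Re s\ge3$, and the Phragm\'en--Lindel\"of principle gives the growth estimate.

Finally, $L^*(s,\pi\times\pi)=L^*(s,\operatorname{Sym}^2\pi)L^*(s,\wedge^2\pi)$, and the symmetric square does not vanish at $s=1$ \cite{Sh97}. Hence $\kappa\le\nu$. The omitted local factors are finite and nonzero at $s=1$, so $\epsilon=\nu-2\kappa$ by the definition of $\epsilon$.
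\end{proof}

By a \emph{polynomial} we mean a finite sum $G(\chi)=\sum_nG_n\chi(n)$, and we put $\|G\|=\sum_n|G_n|n^5$. This norm is submultiplicative. Since $\|\cP_j\|\le Dy_j^6$ and $\sum_{j>i}j4^{1-j}\le2^{1-i}$, for $|\alpha|\le k+1$ we have
\begin{equation}\label{eq:length}
\|\cN_i(\cdot,\alpha)^2\|\le T^{O(1)}y^{24K2^{-i}}\le T^{O(1)}X^{2^{-i}/40}.
\end{equation}
Let $\X$ be a random completely multiplicative function whose values $\X(p)\in\{0,\pm1\}$ are independent and symmetric. We write $\E$ for expectation when $\X(p)=0$ has probability $1/(p+1)$, and $\E'$ when it has probability $1/p$.

\begin{lem}\label{lem:char}
There is $C_q>0$ such that, for every polynomial $G$,
$$
\sum_{d\in\cD}G(\chi_{8d})=C_qX\,\E G(\X)+O(\|G\|X^{1/2}).
$$
\end{lem}

\begin{proof}
It suffices to treat $G(\chi)=\chi(n)$. Inserting $\mu^2(d)=\sum_{a^2\mid d}\mu(a)$ and summing over complete periods, we find that the left side is
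$$
\sum_{\substack{a\le\sqrt X\\(a,2qn)=1}}\mu(a)\Big(\frac X{16qa^2}\frac{\varphi(n)}n\mathbf 1_{n=\square}+O(n)\Big)
=C_qX\,\mathbf 1_{n=\square}\prod_{p\mid n}\frac p{p+1}+O(nX^{1/2}).\qedhere
$$
\end{proof}

Call a finite sum
\begin{equation}\label{eq:additive}
S=\sum_p\big(r_p\X(p)+r_p'(1-\X(p)^2)\big)
\end{equation}
\emph{admissible} if its coefficients are real, with $r_p\ll x_p+b_p$ and $r_p'\ll b_p$.

\begin{lem}\label{lem:model}
Let $|\alpha|\le k+1$, $i\ge0$, and $\rho_i=\cN_i(\cdot,\alpha)^2\exp(-2\alpha\sum_{j>i}\cP_j)$. Then $\rho_i(\chi_{8d})\asymp1$ for $d\in\cG$. If $S$ is admissible, then
$$
\E e^S\asymp\exp\Big(\frac12\sum_pr_p^2\Big),\qquad \E\big[e^S\rho_i(\X)^l\big]=\big(1+O(e^{-K})\big)\E e^S\quad(l=1,2),
$$
and the same holds for $\E'$.
\end{lem}

\begin{proof}
For real $x$,
\begin{equation}\label{eq:trunc}
\Big|e^{-x}\sum_{m\le Kj}\frac{x^m}{m!}-1\Big|\le e^{|x|-Kj}\sum_{m>Kj}\frac{(e|x|)^m}{m!}\le e^{4|x|-Kj}.
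\end{equation}
On $\cG$ we have $4|\alpha\cP_j|\le8(k+1)Bj\le Kj/2$, which proves the first assertion. In either model, the prime $p$ contributes to the expectation of $e^S$ the factor
$$
\cosh r_p+\mathbb P(\X(p)=0)(e^{r_p'}-\cosh r_p)=\exp\Big(\frac{r_p^2}2+O\Big(r_p^4+\frac{r_p^2+|r_p'|}p\Big)\Big).
$$
The errors are summable by Lemma \ref{lem:primes}(i), which proves the second assertion. By \eqref{eq:trunc}, the $j$-th factor of $\rho_i^l$ is $1+O(e^{16|\alpha\cP_j|-Kj})$. Let $S_j$ be the part of $S$ with $y_{j+1}<p\le y_j$. The second assertion and Lemma \ref{lem:primes}(ii) give $\E e^{S_j\pm16\alpha\cP_j}\ll1\ll\E e^{S_j}$. By independence, inserting $\rho_i^l$ multiplies the expectation by $\prod_{j>i}(1+O(e^{-Kj}))$.
\end{proof}

\section{PROOF OF LEMMA \ref{lem:mass}}\label{sec:mass}

Write $\cN=\cN_0(\cdot,k)$ and $\mathcal Z=\E e^{2k\cP}$, and let $\widetilde\E F=\mathcal Z^{-1}\E[e^{2k\cP}F]$. By Lemmas \ref{lem:primes} and \ref{lem:model} we have $\mathcal Z\asymp T^{(1+\nu)k^2}$, and $\widetilde\E\rho_0\asymp\widetilde\E\rho_0^2\asymp1$ when $\alpha=k$ and $B$ is large. Lemma \ref{lem:char}, \eqref{eq:length} and Cauchy--Schwarz then give
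\begin{equation}\label{eq:transfer}
\sum_{d\in\cD}\cN(\chi_{8d})^2\asymp X\mathcal Z,\qquad
\sum_{d\in\cD}\cN(\chi_{8d})^2G(\chi_{8d})\ll X\mathcal Z\big(1+(\widetilde\E G^2)^{1/2}\big)
\end{equation}
for every real polynomial $G$ with $\|G\|\le X^{1/4}$.

Under $\widetilde\E$ the $\X(p)$ are still independent, with $|\widetilde\E\X(p)|\le2k|c_p|$ and $\widetilde\E(1-\X(p)^2)\le1/p$. For $S$ as in \eqref{eq:additive}, these facts and Hoeffding's inequality yield
\begin{equation}\label{eq:hoeff}
\widetilde\E S\ll\sum_p\Big(|r_p|x_p+\frac{|r_p'|}p\Big),\qquad
\widetilde\E(S-\widetilde\E S)^8\ll\Big(\sum_p(r_p^2+r_p'^2)\Big)^4 .
\end{equation}

First take $S=\cP_1+\dots+\cP_i$. By Lemma \ref{lem:primes}(ii) the two bounds in \eqref{eq:hoeff} are $O(i)$ and $O(i^4)$. Apply \eqref{eq:transfer} to $G=(S-\widetilde\E S)^4$, which has norm $O(y^{24})$. For large $B$, the $d$ with $|S(\chi_{8d})|>Bi$ contribute $O(X\mathcal ZB^{-4}i^{-2})$ to the sum of $\cN(\chi_{8d})^2$. Hence the $d$ violating the first condition in \eqref{eq:good} contribute $O(X\mathcal ZB^{-4})$.

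Next, \eqref{eq:oe}--\eqref{eq:logwedge} show that $\cY(u,\X)=S+c(u)$, where $S$ is supported on $p\le y$,
$$
|r_p|\le x_p|p^{-iu/T}-1|+b_p,\qquad|r_p'|\le b_p,
$$
and the constant term is
$$
c(u)=\frac12\Re\sum_{p\le y}\frac{\lambda(p)^2}{p^{1+2iu/T}}-\frac\nu2\log T+O\Big(\sum_pb_p^2\Big).
$$
By Lemma \ref{lem:primes} and \eqref{eq:hoeff}, we have $\widetilde\E\,\cY(u,\X)^4\ll\log^4(2+|u|)$. Also $\|\cY(u,\cdot)\|\ll y^{11}$ uniformly in $u$. Applying \eqref{eq:transfer} to $G=\cY(u,\cdot)^2$ and integrating, we get
$$
\sum_{d\in\cD}\cN(\chi_{8d})^2\int_\R\frac{\cY(u,\chi_{8d})^2}{1+u^2}\,du\ll X\mathcal Z.
$$
So the $d$ violating the second condition in \eqref{eq:good} contribute $O(X\mathcal Z/B)$.

We now fix $B$ so large that $\sum_{d\in\cG}\cN(\chi_{8d})^2\gg X\mathcal Z$. On $\cG$ we have $\cE_d^{2k}\asymp T^{\epsilon k}\cN(\chi_{8d})^2$ by Lemma \ref{lem:model}, and Lemma \ref{lem:mass} follows. \qed

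\section{PROOF OF LEMMA \ref{lem:each}}\label{sec:each}

In this section implied constants may depend on $r$. For $\sigma\ge1$ let $P_\sigma(u)=\sigma/(\pi(\sigma^2+u^2))$ be the Poisson kernel of the right half-plane.

\begin{lem}\label{lem:jensen}
Let $F$ be holomorphic and of at most polynomial growth in $\Re z\ge0$. Let $0\le w_0\le1$ be measurable, with $\mathcal W=\int_\R\log(1/w_0)P_\sigma\,du<\infty$. Then
$$
|F(\sigma)|^r\le e^{\mathcal W}\int_\R|F(iu)|^rw_0(u)P_\sigma(u)\,du.
$$
\end{lem}

\begin{proof}
The inequality $\log|F(\sigma)|\le\int\log|F(iu)|P_\sigma(u)\,du$ holds for bounded $F$ \cite[III.G]{Koosis}, and is an equality for $1+z$. It therefore holds for our $F$. Multiply it by $r$, subtract $\mathcal W$, and apply Jensen's inequality for the probability measure $P_\sigma\,du$.
\end{proof}

Fix $d\in\cG$. Write $\chi=\chi_{8d}$, $\cY(u)=\cY(u,\chi)$ and $s=\half+z/T$. If $L^*(\cdot,\wedge^2\pi)$ has a pole $s_0$ with $\Re s_0=1$, put $H(z)=T^\kappa(2s-s_0)/(2s)$. Otherwise put $H=1$. When $s_0=1$ we have $H(z)=2z/(1+2z/T)$. In every case
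\begin{equation}\label{eq:H}
H(z)\ll1+|z|\quad(\Re z\ge0),\qquad|H(\sigma)|\gg1\quad(1\le\sigma\le T).
\end{equation}
Define
$$
F(z)=H(z)\,\frac{\cL(s,\chi)L^*(2s,\wedge^2\pi)}{E(s,\chi)}.
$$
Since $1/E(s,\chi)$ is a Dirichlet polynomial, \eqref{eq:convex} and Lemma \ref{lem:wedge} show that $F$ is holomorphic and of polynomial growth in $\Re z\ge0$. For $\Re s\ge2$, the function $F/H-1$ is an absolutely convergent Dirichlet series supported on $n>y$. As $e^z=y^{s-1/2}$, the function $e^z(F(z)-H(z))$ also has polynomial growth in $\Re z\ge0$. No uniformity in $d$ or $X$ is needed in these two growth statements.

On the imaginary axis, Lemma \ref{lem:wedge} gives $H(iu)L^*(1+2iu/T,\wedge^2\pi)\ll T^\kappa(2+|u|)^C$ for some $C=C(\pi)\ge1$. Moreover $|E(\half+iu/T,\chi)|=T^\kappa\cE_de^{\cY(u)}$, because $\epsilon=\nu-2\kappa$. Thus, uniformly in $d$,
\begin{equation}\label{eq:Fline}
F(iu)\ll(2+|u|)^Ce^{|\cY(u)|}\cE_d^{-1}\big|\cL(\half+\tfrac{iu}T,\chi)\big|.
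\end{equation}
We choose
$$
w_0(u)=(2+|u|)^{-rC}e^{-r|\cY(u)|}\times
\begin{cases}\min(1,w(u)),&|u|\le t_0T,\\ (X(2+|u|))^{-r(D+1)},&|u|>t_0T.\end{cases}
$$
Let $I$ be the integral in Lemma \ref{lem:each}, divided by $\cE_d^{\,r}$. By \eqref{eq:Fline}, \eqref{eq:convex} and \eqref{eq:H},
\begin{equation}\label{eq:FH}
\int_\R|F(iu)|^rw_0P_\sigma\,du\ll I+X^{-r},\qquad\int_\R|H(iu)|^rw_0P_\sigma\,du\ll1,
\end{equation}
uniformly in $\sigma\ge1$.

Since $P_\sigma(u)\le\sigma/(1+u^2)$, Cauchy--Schwarz and \eqref{eq:good} give $\int|\cY|P_\sigma\,du\le\sqrt{B\sigma}$. Hence
$$
\frac{\mathcal W}\sigma\le r\sqrt{\frac B\sigma}+\int_\R\frac{rC\log(2+|u|)+\log^-w(u)}{\sigma^2+u^2}\,du+\frac{2r(D+1)}\pi\int_{t_0T}^\infty\frac{\log(X(2+u))}{u^2}\,du.
$$
The first two terms are independent of $d$ and $X$, and tend to $0$ as $\sigma\to\infty$, by \eqref{eq:krein} and dominated convergence. By the choice of $t_0$, the third tends to $r/(2\pi)$ as $X\to\infty$. So $\mathcal W\le r\sigma/2$ once $\sigma$ and $X$ are large.

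Apply Lemma \ref{lem:jensen} to $F$ and to $e^z(F-H)$. By \eqref{eq:H} and \eqref{eq:FH}, for large $\sigma\le T$,
$$
1\ll|F(\sigma)|^r+|F(\sigma)-H(\sigma)|^r\ll e^{r\sigma/2}(I+X^{-r})+e^{-r\sigma/2},
$$
with constants independent of $\sigma$. Fix $\sigma=\sigma(\pi,k,r,w)$ so large that the last term can be absorbed on the left. Then $I\gg_{r,w}1$ for large $X$, as required. \qed

\section{PROOF OF LEMMA \ref{lem:deriv}}\label{sec:deriv}

From now on $D=2$. Then $|\alpha_1(p)\alpha_2(p)|=1$, and $|\alpha_j(p)|\le p^{7/64}$ by Kim--Sarnak \cite{Kim}. In particular $|\lambda(p^2)|\le|\lambda(p)|^2+1$, and for $\Re s\ge\half$,
\begin{equation}\label{eq:even}
2e_p(s)=\big(\lambda(p)^2-2\alpha_1(p)\alpha_2(p)\big)p^{-2s}+O(p^{-3/2}).
\end{equation}
We first need two mean value estimates. They are proved by the method of \cite{Li}, and versions for elliptic curves appear in \cite{OAI}. We give the proofs because we need them for general $\pi$.

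A \emph{kernel} is a holomorphic function $\omega$ on $\Re z>0$ which decays faster than any power of $|z|$ in each closed vertical strip there. Put
$$
\cB_\omega(\chi)=\frac1{2\pi i}\int_{(2)}\omega(z)\cL(\half+z,\chi)\,dz=\sum_n\frac{\lambda(n)\chi(n)}{\sqrt n}W(n),\qquad W(n)=\frac1{2\pi i}\int_{(2)}\frac{\omega(z)}{n^z}\,dz.
$$
The weight $W$ decays faster than any power of $n$. Restrict the sum to $n$ with no prime factor above $x$, move the contour, and let $x\to\infty$. By Minkowski's inequality, for $\eta>0$ and any polynomial $G$,
\begin{equation}\label{eq:mink}
\big(\E'|G\cB_\omega|^2\big)^{1/2}\le\limsup_{x\to\infty}\int_{(\eta)}|\omega(z)|\Big(\E'\Big|G\prod_{p\le x}L_p(\half+z,\X)\Big|^2\Big)^{1/2}|dz|.
\end{equation}
Let $\Phi(x)=e^{-\pi x^2}$, and let $\sum^*$ denote a sum over squarefree integers of either sign.

\begin{lem}\label{lem:poisson}
Let $3\le N\le Z$, $A\ge0$, and let $\omega$ be a kernel. Suppose that
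\begin{align*}
\int_{(c)}|\omega(z)|(2+|z|)^{A/2}|dz|&\le\Omega N^c&&(\half\le c\le5),\\
\sideset{}{^*}\sum_{|m|\le M}|\cL(s,\chi_m)|^2&\le\Theta M(1+M/N)^{5/2}(1+|s|)^A&&(M\ge1,\ \Re s\ge\half).
\end{align*}
Then, for every polynomial $G$ and with $C$ depending only on $\pi$,
$$
\sum_{m\in\Z}\Phi(m/Z)G(\chi_m)|\cB_\omega(\chi_m)|^2=Z\,\E'\big[G|\cB_\omega|^2\big]+O_A\big(\|G\|\Omega^2\Theta N(\log N)^C\big).
$$
\end{lem}

\begin{proof}
We may take $G(\chi)=\chi(\ell)$. For odd $n$, Poisson summation gives
$$
\sum_{m\in\Z}\Phi(m/Z)\chi_m(n)=\frac Z{\sqrt n}\sum_{h\in\Z}g_h(n)\Phi(hZ/n),
$$
where $\sqrt n\,g_h(n)$ is the Gauss sum of \cite[Lemmas 2.3 and 2.6]{Sound}; see also \cite[Lemmas 2.2 and 2.3]{Li}. The function $g_h$ is multiplicative, and $g_0(n)/\sqrt n=\E'\X(n)$. If $p^j\,\|\,h$, then $|g_h(p^b)|\le p^{\min(b,j)/2}$, and $g_h(p^b)=0$ for $b\ge j+2$. Also $g_h(p)=\chi_h(p)$, and $g_h(p^2)=-1$ if $j=1$.

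Open the square and apply this with $n=\ell n_1n_2$. The term $h=0$ gives the main term. For $h\ne0$, insert the Mellin integrals of $\Phi$, $W$ and $\overline W$. The contribution of $h$ is
\begin{equation}\label{eq:dual}
\frac Z{(2\pi i)^3}\iiint\frac{\Gamma(\xi/2)}{2\pi^{\xi/2}}\frac{\ell^{\xi-1/2}}{(|h|Z)^\xi}\,\omega(z_1)\overline{\omega(\bar z_2)}\,\mathcal F_h(s_1,s_2)\,dz_1\,dz_2\,d\xi,
\end{equation}
where $\Re\xi>0$, the real parts of $z_1,z_2$ are large, $s_l=1+z_l-\xi$, and
$$
\mathcal F_h(s_1,s_2)=\sum_{n_1,n_2}\frac{\lambda(n_1)\overline{\lambda(n_2)}\,g_h(\ell n_1n_2)}{n_1^{s_1}n_2^{s_2}}.
$$
Write $h=h_1h_2^2$ with $h_1$ squarefree and $h_2\ge1$, and factor
$$
\mathcal F_h(s_1,s_2)=\cL(s_1,\chi_{h_1})\overline{\cL(\bar s_2,\chi_{h_1})}\prod_p\mathcal H_p .
$$
Each $\mathcal H_p$ is a polynomial in $p^{-s_1}$ and $p^{-s_2}$. Let $\Re s_l\ge\half+\eta$ with $\eta=1/\log N$. There are three cases.

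If $p\nmid\ell h$, the Euler factor of $\mathcal F_h$ is $1+\chi_{h_1}(p)(\lambda(p)p^{-s_1}+\overline{\lambda(p)}p^{-s_2})$. The linear terms cancel in $\mathcal H_p$, so $\mathcal H_p=1+O((x_p^2+1/p)p^{-2\eta})$. If $p\nmid\ell$ and $p\,\|\,h$, there are no linear terms and the same estimate holds. Otherwise $p\mid\ell h_2$. If $p^i\,\|\,\ell$ and $p^j\,\|\,h$, the Euler factor has at most $(j+2)^2$ terms, each of modulus at most $(j+2)^2p^{i/2+7j/64}$. Thus $\mathcal H_p\ll p^{i/2+j/8}$. The product over these last primes is $\ll(\ell h_2)^{1/8}\ell^{5/8}h_2^{3/8}$, where the first factor absorbs the constants. By Lemma \ref{lem:primes}(iii), the full product is holomorphic and
$$
\prod_p\mathcal H_p\ll\ell\,h_2^{1/2}(\log N)^{O(1)}.
$$
Since $\sum h_2^{-3/2}$ converges, Cauchy--Schwarz and the second hypothesis give
$$
\sum_{0<|h|\le M}|\mathcal F_h(s_1,s_2)|\ll\ell\,\Theta M(1+M/N)^{5/2}(\log N)^{O(1)}\big((1+|s_1|)(1+|s_2|)\big)^{A/2}.
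$$
In \eqref{eq:dual} take $\Re\xi=c$, with $c=1$ for $|h|\le N$ and $c=4$ for $|h|>N$. Move both $z_l$ to $\Re z_l=c-\half+\eta$; no pole is crossed. As $Z^{1-c}N^{2c-1+2\eta}\ll N^c$, the terms with $|h|\asymp M$ contribute
$$
\ll_A\ell^5\Omega^2\Theta(\log N)^{O(1)}(N/M)^cM(1+M/N)^{5/2}.
$$
Summing over dyadic $M$ proves the lemma.
\end{proof}

We next record a form of the approximate functional equation. Let $m$ be squarefree or of the form $8d$. Let $Q_m^2$ be the conductor of $\pi\otimes\chi_m$, and let $\gamma_m(s)$ be the product of its local factors at infinity and at the primes dividing $2q$. Then $Q_m\asymp|m|$. The function $\gamma_m$ depends only on the square classes of $m$ at these places. So it lies in a finite set, and $\gamma_{8d}$ is the same for all $d\in\cD$. It has no zeros or poles in $\Re s\ge\half$ \cite{MuS}. The entire function $\Lambda_m(s)=Q_m^{s-1/2}\gamma_m(s)\cL(s,\chi_m)$ satisfies $\Lambda_m(s)=\varepsilon_m\overline{\Lambda_m(1-\bar s)}$ with $|\varepsilon_m|=1$.

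Fix $\gamma$ in this finite set and $t\in\R$, and put $\tau=2+|t|$. For $v\in\R$ define
$$
R(v,\chi)=\cB_{\omega_v}(\chi),\qquad\omega_v(z)=\frac{\gamma(\half+z)}{|\gamma(\half+it)|}\,e^{(z-it)^2+v(z-it)}.
$$
By Stirling's formula, for $0\le c\le5$ and $A\ge0$,
\begin{equation}\label{eq:stirling}
\int_{(c)}|\omega_v(z)|(2+|z|)^{A/2}|dz|\ll_A\tau^{5+A/2}e^{cv}.
\end{equation}
In particular $R(v,\chi)\ll\tau^5e^{2v}$. When $\gamma=\gamma_m$ and $V=\log Q_m$, moving the contour gives
\begin{equation}\label{eq:fourier}
R(V+x,\chi_m)=\frac1{2\pi}\int_\R\frac{\Lambda_m(\half+it+i\xi)}{|\gamma(\half+it)|}e^{-\xi^2+i\xi x}\,d\xi=\varepsilon_m\overline{R(V-x,\chi_m)}.
\end{equation}
This decays faster than any exponential in $x$. Fourier inversion therefore gives, for all complex $\xi$,
\begin{equation}\label{eq:afe}
\frac{\Lambda_m(\half+it+i\xi)}{|\gamma(\half+it)|}e^{-\xi^2}=\cA(\xi)+\varepsilon_m\overline{\cA(\bar\xi)},\qquad\cA(\xi)=\int_{-\infty}^VR(v,\chi_m)e^{i\xi(V-v)}\,dv.
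\end{equation}

\begin{lem}\label{lem:second}
There is $A=A(\pi)$ such that, for $M\ge1$ and $\Re s\ge\half$,
$$
\sideset{}{^*}\sum_{|m|\le M}|\cL(s,\chi_m)|^2\ll M(\log2M)^A(1+|s|)^A.
$$
\end{lem}

\begin{proof}
Let $A\ge2$, $M_0\ge1$ and $\Xi(M)=(\log2M)^A(1+M/M_0)^2$. Let $\mathcal S$ be the least constant for which the sum is at most $\mathcal SM\,\Xi(M)|s+1|^A$ whenever $M\ge1$ and $\Re s=\half$. It is finite by \eqref{eq:convex}. The maximum principle for bounded subharmonic functions extends this bound to $\Re s\ge\half$. It suffices to bound $\mathcal S$ independently of $M_0$, and then let $M_0\to\infty$.

Fix $M$ and $t$. Choose $N\ge3$ with $N\asymp M$ and $Q_m\le N$ for all squarefree $|m|\le M$. Since $\cL(s,\chi_m)=L_p(s,\chi_m)\cL(s,\chi_{mp^2})$,
$$
R(v,\chi_m)=\sum_{j\ge0}\frac{\lambda(p^j)\chi_m(p^j)}{p^{j(1/2+it)}}R(v-j\log p,\chi_{mp^2}).
$$
So \eqref{eq:afe} with $\xi=0$ gives, uniformly in $p$,
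$$
\cL(\half+it,\chi_m)\ll\tau^5+\int_0^{\log N}|R(v,\chi_{mp^2})|\,dv.
$$
Square this, sum over $m$, and average over $P<p\le2P$, where $P>2q$. The integers $mp^2$ are distinct, and at most $Z=4NP^2$ in modulus. Hence
$$
\sideset{}{^*}\sum_{|m|\le M}|\cL(\half+it,\chi_m)|^2\ll M\tau^{10}+\frac{\log P}P(\log N)^2\max_\gamma\sup_{0\le v\le\log N}\sum_{m\in\Z}\Phi(m/Z)|R(v,\chi_m)|^2 .
$$
We apply Lemma \ref{lem:poisson} with $G=1$. By \eqref{eq:stirling} we may take $\Omega\ll_A\tau^{5+A/2}$. Since $\Xi(M')\ll_A\Xi(M)(1+M'/N)^{5/2}$, we may take $\Theta\ll_A\mathcal S\,\Xi(M)$. For the main term use \eqref{eq:mink} with $\eta=1/\log N$. By \eqref{eq:logL}, \eqref{eq:even} and Lemmas \ref{lem:primes} and \ref{lem:model}, the expectation there is $\ll\eta^{-O(1)}$. So the main term is $\ll Z\tau^{10}(\log N)^{O(1)}$. Altogether,
$$
\sideset{}{^*}\sum_{|m|\le M}|\cL(\half+it,\chi_m)|^2\ll_A(\tau\log2M)^C\big(P^2M+P^{-1/2}\mathcal SM\,\Xi(M)\tau^A\big),
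$$
where $C\ge1$ depends only on $\pi$, and not on $A$. Take $A=5C$ and $P=P_0(\tau\log2M)^{2C}$ with $P_0>2q$. Then $\mathcal S\ll P_0^2+P_0^{-1/2}\mathcal S$, uniformly in $M_0$ and $P_0$. A large constant $P_0$ gives $\mathcal S\ll1$.
\end{proof}

Now take $t=0$ and $\gamma=\gamma_{8d}$ for $d\in\cD$. Fix a smooth nondecreasing function $\psi$ which is $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. Define $I$ by $2^I\le\sqrt T<2^{I+1}$. For $0\le i\le I$ put
$$
\psi_i(v)=\psi\Big(2^i\Big(1-\frac v{\log X}\Big)\Big)-\psi\Big(2^{i-1}\Big(1-\frac v{\log X}\Big)\Big),\qquad
\cB_i(z,\chi)=\int_\R R(v,\chi)\psi_i(v)e^{-izv/T}\,dv.
$$
The function $\psi_i$ is supported where $2^{-i}\le1-v/\log X\le2^{2-i}$. The sum $\sum_i\psi_i$ lies in $[0,1]$, and equals $1$ where $2^{1-I}\le1-v/\log X\le2$.

\begin{lem}\label{lem:pieces}
Uniformly for $0\le i\le I$ and $u\in\R$,
$$
\sum_{d\in\cG}\cE_d^{2k-2}|\cB_i(u,\chi_{8d})|^2\ll\big(2^i(2+|u|)\big)^{O(1)}XT^\beta.
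$$
\end{lem}

\begin{proof}
Write $\cN_i=\cN_i(\cdot,k-1)$. By \eqref{eq:good} and Lemma \ref{lem:model}, on $\cG$ we have
$$
\cE_d^{2k-2}\ll e^{O(i)}T^{\epsilon(k-1)}\cN_i(\chi_{8d})^2.
$$
By positivity it is enough to prove that
\begin{equation}\label{eq:goal}
\sum_{m\in\Z}\Phi\Big(\frac m{8X}\Big)\cN_i(\chi_m)^2|\cB_i(u,\chi_m)|^2\ll\big(2^i(2+|u|)\big)^{O(1)}XT^{(1+\nu)k^2+\epsilon}.
\end{equation}
We have $\cB_i(u,\cdot)=\cB_\omega$ for the kernel
$$
\omega(z)=\frac{\gamma(\half+z)}{|\gamma(\half)|}e^{z^2}\int_\R\psi_i(v)e^{v(z-iu/T)}\,dv.
$$
By \eqref{eq:stirling} and Lemma \ref{lem:second}, Lemma \ref{lem:poisson} applies with $Z=8X$, $N=3X^{1-2^{-i}}$ and $\Omega,\Theta\ll T^{O(1)}$. By \eqref{eq:length} and $2^i\le\sqrt T$, its error term is $\ll T^{O(1)}X^{1-2^{-i-1}}\ll Xe^{-\sqrt T}$.

For the main term use \eqref{eq:mink} on the line $z=(1+iu')/T$. Let $s=\half+z$ and $x\ge y$. By \eqref{eq:logL},
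$$
\cN_i^2\prod_{p\le x}|L_p(s,\X)|^2=\exp\Big(2\Re\sum_{p\le x}e_p(s)\Big)e^S\rho_i,
$$
where $S$ is admissible and supported on $p\le x$, with
$$
r_p=2\Re o_p(s)+2(k-1)c_p\mathbf 1_{p\le y_{i+1}},\qquad r_p'=-2\Re e_p(s).
$$
By \eqref{eq:oe},
$$
r_p-2kc_p\mathbf 1_{p\le y}\ll x_p\big(|p^{-z}-\mathbf 1_{p\le y}|+\mathbf 1_{y_{i+1}<p\le y}\big)+b_p.
$$
Lemma \ref{lem:primes} therefore gives
$$
\frac12\sum_pr_p^2=(1+\nu)k^2\log T+O\big(i+\log(2+|u'|)\big).
$$
Since $L(s,\wedge^2\pi)$ is the $L$-function of the central character, $\Re\sum_{p\le y}\alpha_1(p)\alpha_2(p)/p=\kappa\log T+O(1)$. So \eqref{eq:even} and Lemma \ref{lem:primes} give
$$
2\Re\sum_{p\le x}e_p(s)=(\nu-2\kappa)\log T+O(\log(2+|u'|)).
$$
By Lemma \ref{lem:model}, the expectation in \eqref{eq:mink} is $\ll(2^i(2+|u'|))^{O(1)}T^{(1+\nu)k^2+\epsilon}$. On the other hand, $|v|\ll T$ on the support of $\psi_i$, and integration by parts gives $\omega(z)\ll_lT2^{il}(1+|u'-u|)^{-l}$ for every integer $l\ge0$. As $|dz|=du'/T$, a large fixed $l$ yields \eqref{eq:goal}.
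\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:deriv}]
By \eqref{eq:fourier}, $\sup_v|R(v,\chi_{8d})|^2\ll\int_\R|\cL(\half+i\xi,\chi_{2d})|^2e^{-\xi^2}d\xi$. The sum of this over $d\in\cD$ is $\ll XT^{O(1)}$ by Lemma \ref{lem:second}. Put
$$
\Delta_d=\cE_d^{-2}\Big(T^{-C}\sup_v|R(v,\chi_{8d})|^2+\sum_{i=0}^I\int_\R\frac{|\cB_i(u,\chi_{8d})|^2}{(2^i(2+|u|))^C}\,du\Big).
$$
If $C=C(\pi,k)\ge2$ is a large enough integer, then Lemma \ref{lem:pieces} and the bound $\log\cE_d=O(\log T)$ give $\sum_{d\in\cG}\cE_d^{2k}\Delta_d\ll XT^\beta$. Let $\cG'$ consist of the $d\in\cG$ for which $\Delta_d$ is at most a sufficiently large constant. By Lemma \ref{lem:mass} and Markov's inequality, $\sum_{d\in\cG'}\cE_d^{2k}\gg XT^\beta$.

For $d\in\cG'$ set
$$
f_d(z)=\frac{\Lambda_{8d}(\half+iz/T)\,e^{-(z/T)^2}}{|\gamma(\half)|\,\cE_d}.
$$
This has the first required property. Let $n=2C$. By \eqref{eq:afe}, it remains to show that the $n$-th derivative of $z\mapsto\cA(z/T)$ is $\ll\cE_d(1+|z|)^n$ for $|\Im z|\le1$. Here $V=\log X+O(1)$, and each $\psi_i$ is supported in $v<V$. Write
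$$
\cA(z/T)=\sum_{j=0}^I\cA_j(z)+\cA_*(z),\qquad\cA_j(z)=e^{izV/T}\cB_j(z,\chi_{8d}).
$$
The integral defining $\cA_*$ is supported where $v\le-\log X$ or $0\le V-v\ll\sqrt T$. Each differentiation multiplies its integrand by $i(V-v)/T$. Using $R(v,\chi_{8d})\ll e^{2v}$ in the first range, we get
$$
\cA_*^{(n)}(z)\ll X^{-1}+T^{(1-n)/2}\sup_v|R(v,\chi_{8d})|\ll\cE_d .
$$

The frequencies $(V-v)/T$ occurring in $\cA_j$ have modulus at most $2^{3-j}/\theta$. Fix an entire function $\Psi$ whose Fourier transform $\int_\R\Psi(x)e^{-ix\xi}dx$ is smooth, compactly supported, and equal to $1$ for $|\xi|\le8/\theta$. Then
$$
\cA_j^{(n)}(z)=2^{-j(n+1)}\int_\R\cA_j(u)\,\Psi^{(n)}\big(2^{-j}(z-u)\big)\,du.
$$
For $|\Im z|\le1$ we have $\Psi^{(n)}(2^{-j}(z-u))\ll2^{jC}(1+|z-u|)^{-C}$. Cauchy--Schwarz and $\Delta_d\ll1$ now give
$$
\cA_j^{(n)}(z)\ll2^{j(3C/2-n-1)}\cE_d(1+|z|)^{C/2}.
$$
Since $n=2C$, the sum over $j$ is $\ll\cE_d(1+|z|)^n$. This proves Lemma \ref{lem:deriv}.
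\end{proof}

\end{document}
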